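# On the second main theorem for non-archimedean meromorphic functions and small targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the truncated second main theorem for moving targets over non-archimedean fields of residue characteristic zero. It holds with the optimal coefficient $q-2$, without $\varepsilon$ and without an exceptional set. We first treat polynomials, by letting the braid group act on an ordered set. We deduce the general case by reduction along a tree of discs. Finally, we show that this sharp form of the theorem fails in every positive residue characteristic, even for targets of degree at most one.

## Introduction

In [15], Yamanoi proves that if $f$ is a non-constant meromorphic function on $\mathbf C$ and $a_1,\dots,a_q$ are distinct small functions, then
$$(q-2-\varepsilon)\,T(r,f)\le \sum_{i=1}^q\overline N(r,f=a_i)\tag{Y}$$
outside an exceptional set of radii. We study the same question over an algebraically closed, complete, non-archimedean field $K$ of characteristic zero.

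For constant targets the inequality is classical, and needs neither $\varepsilon$ nor an exceptional set ([6], [9]). For moving targets, An and Phuong point out in [1] that no analogue of (Y) is known. Improving on Escassut and Yang [8], they obtain the coefficient $2q/5$ for $q\ge5$, which is the best published coefficient we know of. When $K$ has residue characteristic zero, we prove that
$$(q-2)\,T(r,f)\le \sum_{i=1}^q\overline N(r,f=a_i)+(2q-3)\sum_{i=1}^qT(r,a_i)-\log r+O(1)\tag{S}$$
for all $r\ge 1$, with no smallness assumption on the $a_i$ (Theorem 3.3). This gives (Y) and the truncated defect relation for small functions.

Our proof does not use Yamanoi's theorem. It rests on an $abc$ inequality for the differences of $q$ functions. For polynomials, this inequality comes from an argument of Milnor–Wood type [14], applied to the Nielsen–Thurston action of the braid group ([10], [12]). The method of that step is not new: monodromy factorizations are used similarly to bound degrees and self-intersection numbers in [3], [5] and [13].

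To pass to analytic functions, we apply the polynomial inequality to the reduction on each disc and add up the results. This is the usual slope calculus on the Berkovich line [2], which we carry out in elementary terms.

We end by examining the hypothesis on the residue field, which also matters in Benedetto's islands theorem [4]. For every prime $p$, we construct counterexamples to (S) over $\mathbf C_p$, whatever constant is put in place of $2q-3$ (Theorem 4.5). Thus (S) holds exactly in residue characteristic zero. We do not decide whether the weaker inequality (Y) holds over $\mathbf C_p$.

## 1. Notation and generalities

### 1.1. Notation and recollections

Let $K$ be an algebraically closed field of characteristic zero, complete for a non-trivial non-archimedean absolute value, and let $k$ be its residue field. The facts recalled in 1.1 and 1.2 are standard (see [7]).

For an analytic function $g=\sum g_nz^n$, put $|g|_r=\max|g_n|r^n$. This norm is multiplicative, so it extends to meromorphic functions. If $g\ne0$, let $n(r,g)$ be the number of zeros of $g$ in $|z|\le r$, and $\bar n(r,g)$ the number of distinct zeros. For $g$ entire and $r\geq 1$, set
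$$N(r,g)=\int_1^r n(t,g)\frac{dt}t,\qquad \overline N(r,g)=\int_1^r\bar n(t,g)\frac{dt}t .$$
Jensen's formula reads $N(r,g)=\log|g|_r-\log|g|_1$. Every effective divisor with finitely many points in each disc is the divisor of an entire function.

We write a meromorphic function on $K$ as $f=f_1/f_0$, where $f_0,f_1$ are entire and have no common zero. The constant $\infty$ is allowed. Put
$$\|f\|_r=\max(|f_0|_r,|f_1|_r),\qquad T(r,f)=\log\|f\|_r .$$
If $f$ is not constant, then $T(r,f)\ge\log r+O(1)$. For $f\ne a$, put
$$[f,a]=f_1a_0-f_0a_1,\qquad \overline N(r,f=a)=\overline N(r,[f,a]).$$
Jensen's formula gives
$$N(r,[f,a])\le T(r,f)+T(r,a)+O(1).\tag{1}$$
Throughout, $O(1)$ denotes a quantity bounded for $r\ge1$, and $t^+=\max(t,0)$.

### 1.2. Description by reduction

Let $D=D(c,s)$ be the closed disc with centre $c$ and radius $s\in|K^\times|$. Its *residue discs* are the open discs of radius $s$ that it contains. An affine coordinate identifying $D$ with the unit disc indexes them by $k$.

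Let $g$ be analytic on $D$, with supremum norm $|g|_D=1$, and let $\bar g\in k[z]$ be its reduction. Then $g$ has $\deg\bar g$ zeros in $D$, of which $\operatorname{ord}_v\bar g$ lie in the residue disc indexed by $v$.

Let $x=(x_1,\dots,x_q)$, $q\ge2$, be a family of distinct polynomials or analytic functions. We call it *primitive* if the differences $x_i-x_j$ have no common zero. We put
$$\Delta(x)=\prod_{i<j}(x_i-x_j).$$

Suppose that $x$ is primitive and analytic on $|z|<R$, and that $D$ is contained in this disc. Put $\|x\|_D=\max|x_i-x_j|_D$ and $\|x\|_r=\max|x_i-x_j|_r$. A difference is *dominant* on $D$ if its norm is $\|x\|_D$. We define:

- $d(D)$, the largest number of zeros in $D$ of a dominant difference;
- for a residue disc $D'$ of $D$, $d(D')$, the smallest number of zeros in $D'$ of a difference that is dominant on $D$.

Take $c\in D'$ and expand the differences in powers of $z-c$. One sees that the function
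$$\log t\longmapsto\log\|x\|_{D(c,t)}\tag{2}$$
is convex and piecewise affine, with breaks only at radii in $|K^\times|$. It is constant for small $t$, because $x$ is primitive. Its right and left derivatives at $t=s$ are $d(D)$ and $d(D')$.

### 1.3. An action of the braid group

Let $B_q$, $q\geq 2$, be the fundamental group of the space of $q$-element subsets of $\mathbf C$. Let $\theta\in B_q$ be the full twist, obtained by rotating a configuration through $2\pi$. It is central. A braid is *split* if it is conjugate to an element of $B_j\times B_{q-j}$ for some $0<j<q$.

The following lemma is the classical construction of Nielsen and Thurston (see [12]).

**Lemma 1.3.1.** *The group $B_q$ acts by increasing bijections on a non-empty totally ordered set $\Lambda$, in such a way that:*

*(i) $\theta\lambda>\lambda$ for all $\lambda$, and every orbit of $\theta$ is unbounded above and below;*

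*(ii) every split braid has a fixed point.*

**Proof.** Identify $B_q$ with the mapping class group, relative to the boundary, of a closed disc $\Sigma$ with $q$ punctures. Give $\Sigma$ a complete hyperbolic metric of finite area with geodesic boundary. Its universal cover $\widetilde\Sigma$ is a convex subset of the hyperbolic plane, bounded by geodesics with pairwise distinct endpoints. Fix one of these geodesics, $L$, and let $\Lambda$ be the set of the others.

The elements of $\Lambda$ cut out disjoint intervals in one of the two open arcs at infinity bounded by the ends of $L$. An orientation of $L$ therefore orders them. The order has a topological description: $\lambda<\lambda'$ if and only if there are disjoint arcs in $\widetilde\Sigma$, from $L$ to $\lambda$ and to $\lambda'$, whose initial points lie in that order on $L$.

A homeomorphism of $\Sigma$ fixing the boundary pointwise has a unique lift fixing $L$ pointwise. This lift permutes $\Lambda$ and preserves the order, and the permutation depends only on the isotopy class.

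The braid $\theta$ is a Dehn twist along the boundary. It acts on $\Lambda$ as a generator of the group of deck transformations stabilizing $L$, that is, as a hyperbolic translation with axis $L$. This gives (i), for a suitable orientation of $L$.

An element of $B_j\times B_{q-j}$ has a representative fixing pointwise a chord that separates $j$ of the punctures from the others. This chord is not homotopic into the boundary. A lift of it starting on $L$ thus ends on an element of $\Lambda$, and that element is fixed. This gives (ii). ∎

**Lemma 1.3.2.** *Let $\beta_1,\dots,\beta_n,\beta_\infty$ be split braids with $\beta_1\cdots\beta_n=\theta^d\beta_\infty$ and $d\ge1$. Then $n\ge d+1$.*

**Proof.** Let $\beta$ be split and let $\lambda\in\Lambda$. The fixed points of $\beta$ are permuted by $\theta$, so one of them, $\lambda_0$, satisfies $\lambda_0\le\lambda<\theta\lambda_0$. It follows that $\beta\lambda<\theta\lambda_0\le\theta\lambda$.

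Now take $\lambda$ fixed by $\beta_\infty$. Then $\beta_1\cdots\beta_n\lambda=\theta^d\lambda>\lambda$, so $n\ge1$. Applying the preceding inequality $n$ times gives $\theta^d\lambda<\theta^n\lambda$, whence $d<n$. ∎

## 2. The case of polynomials

For $q=3$, the next statement is the theorem of Mason and Stothers.

**Proposition 2.1.** *Let $F$ be an algebraically closed field of characteristic zero, and let $x=(x_1,\dots,x_q)$ be a primitive family in $F[z]$. Suppose that $d=\max\deg(x_i-x_j)\ge1$. Then $\Delta(x)$ has at least $d+1$ distinct zeros.*

**Proof.** The coefficients of the $x_i$ and the zeros of $\Delta(x)$ generate a field that embeds in $\mathbf C$, so we may take $F=\mathbf C$. Subtracting $x_1$, we may assume $x_1=0$.

Let $\alpha_1,\dots,\alpha_n$ be the distinct zeros of $\Delta(x)$. The map $z\mapsto\{x_1(z),\dots,x_q(z)\}$ induces a homomorphism
$$\pi_1(\mathbf C\smallsetminus\{\alpha_1,\dots,\alpha_n\})\longrightarrow B_q .$$
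Let $\beta_1,\dots,\beta_n$ be the images of standard loops around the $\alpha_l$, chosen so that their product is the image of a large positively oriented circle.

The numbers $x_i(\alpha_l)$ are not all equal. Some real line in $\mathbf C$ therefore avoids them and divides them into two non-empty groups. It still divides the $x_i(z)$ when $z$ is near $\alpha_l$. Hence $\beta_l$ is split.

The functions $y_i=x_i/z^d$ are regular at infinity. Their values there are not all equal, since $y_1=0$ and some $x_i$ has degree $d$. By the same argument, they trace a split braid $\beta_\infty$ along the large circle. Multiplication by $z^d$ adds $d$ full turns, so $\beta_1\cdots\beta_n=\theta^d\beta_\infty$. We conclude by 1.3.2. ∎

## 3. General case

In this section $k$ has characteristic zero. Let $x$ be a primitive family of analytic functions on $|z|<R$, where $0<R\le\infty$. We keep the notation of 1.2.

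**Lemma 3.1.** *Let $D$ be a closed disc, and let $t$ be the number of its residue discs that contain a zero of $\Delta(x)$. Then*
$$d(D)\le\sum_{D'}d(D')+(t-1)^+,$$
*where the sum is over the residue discs of $D$.*

**Proof.** We may assume that $D$ is the unit disc, that $x_1=0$, and that $\|x\|_D=1$. The difference $x_i-x_j$ is then dominant exactly when $\bar x_i\ne\bar x_j$. Let $g$ be the greatest common divisor of the $\bar x_i$. By 1.2,
$$d(D)=\max\deg(\bar x_i-\bar x_j),\qquad \sum_{D'}d(D')=\deg g .$$

The distinct polynomials among the $\bar x_i/g$ form a primitive family, whose differences have maximal degree $e=d(D)-\deg g$. Suppose $e\ge1$. By 2.1, there are at least $e+1$ points of $k$ at which some non-zero polynomial $\bar x_i-\bar x_j$ vanishes. Each of the corresponding residue discs contains a zero of $\Delta(x)$. Thus $e\le t-1$. ∎

**Theorem 3.2.** *For $0<r_0\le r<R$,*
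$$\log\|x\|_r-\log\|x\|_{r_0}\le\int_{r_0}^r\big(\bar n(t,\Delta(x))-1\big)^+\frac{dt}t .$$

**Proof.** Let $E$ be a closed disc or a residue disc, and let $Z$ be the finite set of zeros of $\Delta(x)$ in $E$. By the description of the slopes of (2), it suffices to prove that
$$d(E)\le(\#Z-1)^+.\tag{3}$$
We argue by induction on $\#Z$. If $Z$ is empty, no difference vanishes in $E$, and $d(E)=0$.

Otherwise, choose $c\in Z$ and let $s_0$ be the diameter of $Z$. Consider a closed disc $D=D(c,s)\subset E$ with $s>s_0$. Only its residue disc $D'$ containing $c$ meets $Z$. Lemma 3.1 gives $d(D)\le d(D')$, so the convex function (2) has no break at $s$. Consequently $d(E)$ equals the slope of (2) just to the right of $s_0$.

If $\#Z=1$, then $s_0=0$ and this slope is zero. If $\#Z\ge2$, the slope is $d(D_0)$, where $D_0=D(c,s_0)$. The set $Z$ meets $t\ge2$ residue discs of $D_0$, in proper subsets $Z_1,\dots,Z_t$. By 3.1 and the induction hypothesis,
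$$d(D_0)\le\sum_{l=1}^t(\#Z_l-1)+t-1=\#Z-1 .$$
This proves (3). ∎

**Theorem 3.3.** *Suppose that $K$ has residue characteristic zero. Let $q\ge3$, and let $f,a_1,\dots,a_q$ be distinct meromorphic functions on $K$, with $f$ non-constant. Then, for all $r\ge1$,*
$$(q-2)\,T(r,f)\le \sum_{i=1}^q\overline N(r,f=a_i)+(2q-3)\sum_{i=1}^qT(r,a_i)-\log r+O(1).$$

**Proof.** We send $f$ to infinity and apply 3.2 to the images of the targets. Put
$$u_i=[f,a_i],\qquad w_{ij}=[a_i,a_j],\qquad U=\prod_iu_i,\qquad W=\prod_{i<j}w_{ij}.$$
Viewing $f$ and the $a_i$ as pairs of entire functions, we have
$$w_{ij}\,f=u_j\,a_i-u_i\,a_j.\tag{4}$$
In particular $w_{ij}u_1=u_jw_{i1}-u_iw_{j1}$. The entire functions $X_i=Uw_{i1}/(u_iu_1)$, of which $X_1=0$, therefore satisfy
$$X_i-X_j=w_{ij}\prod_{l\ne i,j}u_l .$$
Let $G$ be their greatest common divisor. The family $x_i=X_i/G$ is primitive, and every zero of $\Delta(x)$ is a zero of $UW$.

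*The function $G$ divides $W$.* At a given point, choose $i$ with $\operatorname{ord}u_i$ maximal. By (4), $\operatorname{ord}w_{il}\ge\operatorname{ord}u_l$ for $l\ne i$. Hence, for any $j\ne i$,
$$\operatorname{ord}G\le\operatorname{ord}(X_i-X_j)\le\sum_{l\ne i}\operatorname{ord}w_{il}\le\operatorname{ord}W .$$

*A lower bound for $\|x\|_r$.* Fix $r$ and put
$$\delta_i=\frac{|u_i|_r}{\|f\|_r\|a_i\|_r},\qquad \delta_{ij}=\frac{|w_{ij}|_r}{\|a_i\|_r\|a_j\|_r}\le1,\qquad A=\prod_l\|a_l\|_r .$$
By (4), $\delta_{ij}\le\max(\delta_i,\delta_j)$. Choose $i$ with $\delta_i$ minimal, so that $\delta_l\ge\delta_{il}$ for $l\neq i$. For any $j\ne i$,
$$|X_i-X_j|_r=\|f\|_r^{q-2}A\,\delta_{ij}\prod_{l\ne i,j}\delta_l\ \ge\ \|f\|_r^{q-2}A\prod_{l<m}\delta_{lm}=\big(\|f\|_r/A\big)^{q-2}|W|_r .$$
Since $W/G$ is entire, $|W/G|_r$ is bounded below for $r\ge1$. Writing $T_a(r)=\sum_iT(r,a_i)$, we obtain
$$(q-2)\,T(r,f)\le\log\|x\|_r+(q-2)\,T_a(r)+O(1).\tag{5}$$

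*Conclusion.* Suppose first that $UW$ has a zero. By 3.2,
$$\log\|x\|_r\le\overline N(r,U)+\overline N(r,W)-\log r+O(1).$$
Now $\overline N(r,U)\le\sum_i\overline N(r,f=a_i)$, and (1) gives $\overline N(r,W)\le(q-1)T_a(r)+O(1)$. The theorem follows from (5).

If $UW$ has no zero, then $\|x\|_r$ is constant. By (5), some $a_i$ is not constant. Then $(q-1)T_a(r)-\log r$ is bounded below, and the theorem follows from (5) again. ∎

For $f=z^n$ and constant targets including $0$ and $\infty$, the two sides differ by $O(1)$. Neither the coefficient $q-2$ nor the term $-\log r$ can therefore be improved.

**3.4.** Let $f$ be non-constant. A meromorphic function $a$ is *small* with respect to $f$ if $T(r,a)=o(T(r,f))$. Its truncated defect is
$$\Theta(a,f)=1-\limsup_{r\to\infty}\frac{\overline N(r,f=a)}{T(r,f)},$$
which lies in $[0,1]$ by (1).

**Corollary 3.5.** *If $a_1,\dots,a_q$ are distinct and small with respect to $f$, then*
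$$(q-2)\,T(r,f)\le\sum_{i=1}^q\overline N(r,f=a_i)+o(T(r,f))\qquad(r\to\infty),$$
*with no exceptional set. Moreover $\sum_a\Theta(a,f)\le2$, where the sum is over all small functions.*

**Proof.** The first assertion is trivial for $q\le2$, and follows from 3.3 otherwise. Dividing it by $T(r,f)$ shows that every finite partial sum of the defects is at most $2$. ∎

## 4. On the residue characteristic

We now suppose that $k$ has characteristic $p>0$, so that $\mathbf Q_p\subset K$. We fix an integer $e\ge1$.

We shall construct a transcendental function $h$ for which the classical second main theorem with four constants is an equality. It is an infinite composition of conjugates of power maps. We then treat the exponents as $p$-adic parameters, and use them to give $h$ a contact of order at least $e+3$ with a Möbius transformation.

**4.1. Power maps.** Let $P(u)=u^2+u+1$ if $p=2$, and $P(u)=u^2-2u+2$ otherwise. Let $\xi,\bar\xi$ be the roots of $P$, and put $\nu=\xi\bar\xi$. The numbers $\xi$, $\bar\xi$ and $\xi-\bar\xi$ are $p$-adic units. The quotient $\zeta=\bar\xi/\xi$ is a root of unity of order $\ell=3$ or $4$, and $\ell$ is prime to $p$. Put
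$$y(u)=\frac{1-u/\xi}{1-u/\bar\xi}.$$

For $\mu\in\mathbf Z_p$, define a power series $\tau_\mu$ by $y(\tau_\mu(u))=y(u)^\mu$. Its coefficients are integral, and the definition is unchanged when $\xi$ and $\bar\xi$ are exchanged. Thus
$$\tau_\mu\in\mu u+u^2\mathbf Z_p[[u]],\qquad \tau_\mu\circ\tau_{\mu'}=\tau_{\mu\mu'} .$$
For an integer $m\ge2$, the series $\tau_m$ is a rational function. Its critical points are $\xi$ and $\bar\xi$, and both are fixed. Since $y(\nu/v)=\zeta/y(v)$, we have
$$\tau_m(\nu/v)=\tau_{-m}(v)\qquad\text{when }\ell\mid m.\tag{6}$$

Write $P(u)^{-2}=\sum t_nu^n$. *No $t_n$ is zero.* Indeed, with $\alpha=1/\xi$,
$$\nu^2(\alpha-\bar\alpha)^3t_n=(n+1)(\alpha^{n+3}-\bar\alpha^{n+3})-(n+3)\,\alpha\bar\alpha\,(\alpha^{n+1}-\bar\alpha^{n+1}).$$
If $t_n=0$, taking complex absolute values gives $(n+1)|1-\zeta^{n+3}|=(n+3)|1-\zeta^{n+1}|$. This is impossible for $\ell=3$ or $4$: either the two absolute values are equal and non-zero, or exactly one of them vanishes.

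We fix a power $\pi$ of $p$, divisible by $p^2$, such that $|\pi|<|t_n|$ for $0\le n<e$.

**4.2. The maps to be composed.** Let $\mathcal R=\mathbf Z_p[u]/(P)$. We also write $\xi$ for the class of $u$ and $\bar\xi$ for its conjugate. There are two homomorphisms $\mathcal R\to K$ of $\mathbf Z_p$-algebras. The set
$$\mathcal B=\{b\bar\xi+b'\ :\ b\in\pi\mathbf Z_p^\times,\ b'\in\pi^2\mathbf Z_p\}\subset\mathcal R$$
is stable under $\tau_\mu$ for every $\mu\in\mathbf Z_p^\times$.

Let $\mu_1,\mu_2,\dots$ be a finite or infinite sequence in $\mathbf Z_p^\times$. Starting from $\beta_0=\pi\bar\xi$ and $c_0=1$, define $b_j,b_j',c_j\in\mathbf Z_p$ and $\beta_j\in\mathcal B$ by
$$\tau_{-1/\mu_j}(\beta_{j-1})=b_j\bar\xi+b'_j,\qquad \beta_j=\frac{\nu b_j}{\xi-b'_j},\qquad c_j=\frac{c_{j-1}b_j}{\mu_j}.$$
We have $|c_j|=|\pi|^j$. These quantities are locally analytic functions of $\mu_1,\dots,\mu_j$, because $y(\beta)^\mu=\exp(\mu\log y(\beta))$ for $\beta\in\pi\mathcal R$. Put
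$$A_j(u)=\frac{\nu u}{\nu b_j+b'_ju},\qquad \varphi_j=\tau_{\mu_j}\circ A_j,\qquad \Phi_j(z)=\frac{\varphi_j(c_jz)}{c_{j-1}} .$$

Let $\Gamma_J$ be the group of series $\pi^{-J}F(\pi^Jz)$ with $F\in u+u^2\mathbf Z_p[[u]]$. Its elements are isometric automorphisms of the disc $U_J=\{|z|<|\pi|^{-J}\}$, and they are congruent to $z$ modulo $\pi^J$. We have
$$A_j(c_jz)=\frac{v}{1+b'_jv/\nu},\qquad v=\frac{c_{j-1}z}{\mu_j}.$$
Hence $\Phi_j\in\Gamma_{j-1}$, and
$$\Phi_j(z)=\frac z{1+b'_jc_{j-1}z/\nu}\qquad\text{if }\mu_j=1.\tag{7}$$
For an infinite sequence, the limit $g_J=\lim_n\Phi_{J+1}\circ\dots\circ\Phi_n$ exists in $\Gamma_J$, and $g_J=\Phi_{J+1}\circ g_{J+1}$.

Call a positive integer *admissible* if it is divisible by $\ell$ and prime to $p$. The admissible integers are dense in $\mathbf Z_p^\times$. Let $S_j\subset K$ consist of the four images of $\xi$ and $\beta_j$ under the two homomorphisms $\mathcal R\to K$.

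**Lemma 4.3.** *Suppose that every $\mu_j$ is admissible. Then $g_0$ extends to a transcendental meromorphic function $h$ on $K$, and*
$$\sum_{a\in S_0}\overline N(r,h=a)\le2\,T(r,h)+\log r+O(1).$$

**Proof.** The $\varphi_j$ are now rational functions over $\mathbf Q_p$. The formulas
$$h=\Phi_1\circ\dots\circ\Phi_J\circ g_J=\varphi_1\circ\dots\circ\varphi_J(c_Jg_J)\qquad\text{on }U_J$$
are compatible as $J$ varies, and they define $h$.

We have $A_j(\beta_j)=\bar\xi$, so $\varphi_j(\beta_j)=\bar\xi$. We also have $\nu/A_j(\xi)=b_j\bar\xi+b_j'$, so (6) gives $\varphi_j(\xi)=\beta_{j-1}$. Thus $\varphi_j(S_j)\subset S_{j-1}$. The critical values of $\varphi_j$ are $\xi,\bar\xi\in S_{j-1}$, and $g_J$ has no critical point. Hence all critical values of $h$ lie in $S_0$.

Next we estimate $h$ and $h'$. Let $F$ be meromorphic on $|z|\le r$, with $|F|_r=|\pi|^s$, where $s>0$ is not an integer. Put $w=b'_jF/(\nu b_j)$, so that $|w|_r<1$.

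- If $s>1$, then $\varphi_j(F)=\tau_{\mu_j}(v)$, with $v=F/(b_j(1+w))$.
- If $s<1$, then (6) gives $\varphi_j(F)=\tau_{-\mu_j}(v)$, with $v=\nu b_j(1+w)/F$.

In both cases $|v|_r=|\pi|^{|s-1|}<1$ and $|v'/v|_r=|F'/F|_r$. For $\mu\in\mathbf Z_p^\times$, the series $\tau_\mu(u)/u$ and $u\tau'_\mu(u)/\tau_\mu(u)$ are units of $\mathbf Z_p[[u]]$. Therefore
$$|\varphi_j(F)|_r=|\pi|^{|s-1|},\qquad \left|\frac{(\varphi_j(F))'}{\varphi_j(F)}\right|_r=\left|\frac{F'}F\right|_r .$$

Take $1<r<|\pi|^{-J}$ with $r\notin|\pi|^{\mathbf Z}$. For $F=c_Jg_J$ we have $0<s<J$ and $|F'/F|_r=1/r$. Applying the last formulas $J$ times gives
$$|\pi|<|h|_r<1,\qquad |h'/h|_r=1/r .$$
They also show that $\log|h|_r$ has slope $\pm1$ in $\log r$ at these radii. Being bounded, it is not eventually affine, so $h$ is transcendental. By continuity, $|h|_r\le1$ and $|h'|_r\ge|\pi|/r$ for all $r\ge1$.

Write $h=h_1/h_0$ and $V=h_1'h_0-h_1h_0'=h'h_0^2$. Since $T(r,h)=\log|h_0|_r$, Jensen's formula gives
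$$N(r,V)\ge2\,T(r,h)-\log r+O(1).$$
The order of $V$ at a point is the local degree of $h$ minus one. All zeros of $V$ lie over $S_0$, so
$$\sum_{a\in S_0}\overline N(r,h=a)=\sum_{a\in S_0}N(r,[h,a])-N(r,V).$$
We conclude by (1). ∎

Let $\mathcal SF=F'''/F'-\frac32(F''/F')^2$ be the Schwarzian derivative. It vanishes on Möbius transformations, and $\mathcal S(F\circ G)=(\mathcal SF\circ G)\,G'^2+\mathcal SG$.

**Lemma 4.4.** *The admissible integers $\mu_j$ can be chosen so that $\mathcal Sh\equiv0\pmod{z^e}$.*

**Proof.** Call a sequence $(\mu_1,\dots,\mu_J)$ in $\mathbf Z_p^\times$ *flat* if
$$\mathcal S(\Phi_1\circ\dots\circ\Phi_J)\equiv0\pmod{z^e}.$$
By (7), the sequence $(1,\dots,1)$ is flat, and a flat sequence stays flat when $1$'s are appended. We first prove the following assertion.

$(*)$ *Every sequence close enough to a flat sequence of length $J$ extends to a flat sequence of length $J+e$.*

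Flatness in length $J+e$ is a system of $e$ analytic equations over $\mathbf Q_p$. By the implicit function theorem ([11], Part II), it suffices to show that its Jacobian with respect to the last $e$ variables is invertible at $(\mu_1,\dots,\mu_J,1,\dots,1)$.

Let one of these variables, $\mu=\mu_j$, vary alone. The other $\Phi_i$ with $i>J$ remain Möbius transformations. Modulo $z^e$, the Schwarzian of the composite is therefore that of $\tau_\mu\circ M$, where $M$ is the Möbius transformation
$$M(z)=A_j\big(c_j\,\Phi_{j+1}\circ\dots\circ\Phi_{J+e}(z)\big).$$
The Schwarzian of $y\mapsto y^\mu$ is $(1-\mu^2)/(2y^2)$, and $y'/y=(\xi-\bar\xi)/P$. Hence
$$\mathcal S(\tau_\mu\circ M)=\frac{1-\mu^2}2\,(\xi-\bar\xi)^2\,\frac{M'^2}{P(M)^2}.$$

At $\mu=1$, formula (7) gives $M(z)=c_{j-1}z/(1+\eta\,c_{j-1}z)$ with $\eta\in\pi\mathbf Z_p$. The derivative with respect to $\mu$ at $\mu=1$ is thus
$$-(\xi-\bar\xi)^2\sum_n t_{n,j}\,c_{j-1}^{\,n+2}z^n,\qquad t_{n,j}\equiv t_n\pmod\pi .$$
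By the choice of $\pi$, we have $|t_{n,j}|=|t_n|\ne0$ for $n<e$. The $|c_{j-1}|$ are strictly decreasing. By the rearrangement inequality, the expansion of
$$\det\big(t_{n,j}\,c_{j-1}^{\,n+2}\big)_{0\le n<e,\ J<j\le J+e}$$
has a unique term of largest absolute value. This determinant is therefore non-zero, which proves $(*)$.

Start from the flat sequence $(1,\dots,1)$ of length $e$. Replace its last $e$ terms by nearby admissible integers, extend it by $(*)$, and repeat. This produces an infinite sequence of admissible integers with the following property: for every multiple $J$ of $e$, its first $J$ terms extend to a flat sequence of length $J+e$.

The composite attached to that flat sequence and the series $g_0$ are both congruent to $\Phi_1\circ\dots\circ\Phi_J$ modulo $\pi^J$. Consequently $2\,\mathcal Sg_0$ lies in the ideal $(\pi^J,z^e)$ of $\mathbf Z_p[[z]]$. Letting $J$ tend to infinity proves the lemma. ∎

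**Theorem 4.5.** *Suppose that $K$ has residue characteristic $p>0$. For every integer $e\ge1$, there exist a transcendental meromorphic function $h$ on $K$, distinct constants $a_1,\dots,a_4$, and a Möbius transformation $a_5$ such that, for all $r\geq 1$,*
$$\sum_{i=1}^5\overline N(r,h=a_i)\le3\,T(r,h)-e\log r+O(1).$$

**Proof.** Take $h$ as in 4.4, and let $a_1,\dots,a_4$ be the elements of $S_0$. Let $a_5$ be the Möbius transformation with the same $2$-jet as $h$ at $0$. Since $h\ne a_5$, we can write
$$a_5^{-1}\circ h=z+\gamma z^n+\cdots,\qquad\gamma\ne0,\quad n\ge3 .$$
Then $\mathcal Sh=n(n-1)(n-2)\gamma z^{n-3}+\cdots$, so $n\ge e+3$. Thus $[h,a_5]$ has a zero of order at least $e+3$ at the origin. By (1),
$$\overline N(r,h=a_5)\le T(r,h)+\log r-(e+2)\log r+O(1).$$
Adding the inequality of 4.3 gives the theorem. ∎

**Corollary 4.6.** *The following conditions on $K$ are equivalent.*

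*(i) The residue characteristic of $K$ is zero.*

*(ii) For every $q\ge3$ there is a constant $C_q$ such that, for all distinct meromorphic functions $f,a_1,\dots,a_q$ with $f$ non-constant,*
$$(q-2)\,T(r,f)\le\sum_{i=1}^q\overline N(r,f=a_i)+C_q\Big(\sum_{i=1}^qT(r,a_i)+\log r\Big)+O(1).$$

**Proof.** Theorem 3.3 shows that (i) implies (ii). If (i) fails, apply 4.5 with $e>2C_5$. Since $\sum_iT(r,a_i)=\log r+O(1)$ there, the inequality of (ii) fails for all large $r$. ∎

**4.7.** Since the inequality of 4.5 holds for every $r$, allowing an exceptional set of radii does not restore (S) over $\mathbf C_p$. On the other hand, the excess $e\log r$ is $o(T(r,h))$, so these examples do not contradict (Y). Whether (Y) holds in positive residue characteristic remains open.
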